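\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\newcommand{\DA}{\mathbb{A}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\VVV}{\mathcal{V}}

\begin{document}

\title{Rectangles and the homogeneity of hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that if the Vietoris hyperspace of a compact Hausdorff space $X$ is homogeneous then $X$ is a Dugundji space of weight at most $\omega_1$. We deduce that an infinite zero-dimensional compact space has a homogeneous hyperspace exactly when it is homeomorphic to $2^\omega$ or to $2^{\omega_1}$. This extends a theorem of Shchepin on Cantor cubes, and it gives a negative answer to a 1987 question of Arhangel'ski{\u\i} (whether the hyperspace of the double arrow is homogeneous). Finally, we show that zero-dimensional first-countable nowhere metrizable compact spaces are distinguished by their hyperspaces, and we find all the orbits in the hyperspace of the double arrow.
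\end{abstract}

\maketitle

We work in ZFC. By a \emph{space} we mean a non-empty compact Hausdorff space, and by a \emph{map} we mean a continuous surjection between spaces. Our reference for general topology is \cite{engelking}. We write $w(X)$ for the weight of $X$ and $C(X)$ for the set of continuous real-valued functions on $X$.

\begin{definition}
The \emph{hyperspace} $\exp X$ is the set of non-empty closed subsets of $X$, with the topology generated by the sets
$$
\langle U_1,\ldots,U_n\rangle=\{K\in\exp X:K\subseteq U_1\cup\cdots\cup U_n\textrm{ and }K\cap U_i\neq\varnothing\textrm{ for each }i\},
$$
where each $U_i$ is open in $X$. A map $f:X\longrightarrow Y$ induces the map $\exp f:\exp X\longrightarrow\exp Y$ that sends $K$ to $f[K]$.
\end{definition}

The following standard facts will be used without mention (see \cite{michael} for background). The hyperspace is compact Hausdorff, and the finite sets are dense in it. The operations $\SSS\mapsto\bigcup\SSS$ on $\exp\exp X$ and $(K,L)\mapsto K\times L$ on $\exp X\times\exp Y$ are continuous. An increasing net in $\exp X$ converges to the closure of its union.

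By an \emph{orbit} of a space we mean an orbit of its group of homeomorphisms. A space is \emph{homogeneous} if it has only one orbit, and it \emph{has dense orbits} if every orbit is dense. It is \emph{h-homogeneous} if it is homeomorphic to each of its non-empty clopen subsets. By swapping disjoint clopen sets, one sees that zero-dimensional h-homogeneous spaces have dense orbits.

\section{Hyperspaces and products}

When is $\exp X$ homogeneous? The hyperspace of a non-degenerate Peano continuum is the Hilbert cube (see \cite{curtisschori}), and $\exp 2^\omega\cong 2^\omega$. Sirota proved that $\exp 2^{\omega_1}\cong 2^{\omega_1}$ (see \cite{sirota}), while Shchepin proved that $\exp 2^\kappa$ is not homogeneous for $\kappa>\omega_1$ (see \cite{shchepin}). In \cite{arhangelskii}, Arhangel'ski{\u\i} asked whether the hyperspace of the double arrow $\DA$ is homogeneous (see also \cite{arhangelskiivanmill}). The general problem and this special case are Questions 1.1 and 1.2 in \cite{barriamartinez}, where Barr\'ia and Mart\'inez-Ranero show that the subspace of $\exp\DA$ consisting of the sets of size at most $m$ is not homogeneous for $m\geq 2$. In \cite{barria}, the same is shown for the unions of at most $m$ closed intervals, where $m\geq 1$. Both papers leave the case of $\exp\DA$ open.

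We will obtain strong restrictions on an arbitrary space with a homogeneous hyperspace (Theorem \ref{main}), and a complete answer in the zero-dimensional case (Theorem \ref{classification}). The point is that $\exp X$ is a product near every finite set with at least two elements. If $\exp X$ is homogeneous then it must be a product near the singletons too, and this turns out to be very restrictive.

The strategy resembles that of Medini's proof that h-homogeneity is productive for zero-dimensional Tychonoff spaces (see Proposition 6, Lemma 7 and Proposition 8 in \cite{medini}). There, a compactification that commutes with products is used to break clopen sets into rectangles, and the rectangles are then used to compare a product with its pieces. Here we will compactify the set of fibers of a map. This also commutes with products, so that all the limit objects are rectangles. Studying a non-metrizable space through its maps onto smaller spaces is Shchepin's method (see \cite{shchepin}). The idea of ruling out product decompositions by means of a structure on the fibers of such maps is due to Avil\'es and Kalenda, whose fiber orders (see \cite{avileskalenda}) are closely related to the following notion.

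\begin{definition}
Let $f:X\longrightarrow Y$ be a map. Denote by $\LLL(f)$ the closure in $\exp X$ of $\{f^{-1}(y):y\in Y\}$. The elements of $\LLL(f)$ are the \emph{limit fibers} of $f$.
\end{definition}

Since the singletons form a closed subset of $\exp Y$, there is a map $p:\LLL(f)\longrightarrow Y$ such that $f[L]=\{p(L)\}$ for every $L\in\LLL(f)$. Let $\LLL_y(f)=p^{-1}(y)$ be the set of limit fibers \emph{over} $y$. We will say that $f$ is \emph{open over} $y$ if $\LLL_y(f)=\{f^{-1}(y)\}$, and that $f$ is \emph{nowhere open} if the set of such points $y$ has empty interior.

\begin{lemma}\label{openover}
Let $f:X\longrightarrow Y$ be a map and let $y\in Y$.
\begin{enumerate}
\item $f$ is open over $y$ if and only if $f[U]$ is a neighborhood of $y$ for every open $U$ that meets $f^{-1}(y)$. In particular, $f$ is an open map if and only if it is open over every point.
\item If $f$ is open over $y$ and $\UUU$ is an open neighborhood of $f^{-1}(y)$ in $\exp X$, then $\LLL_z(f)\subseteq\UUU$ for all $z$ in some neighborhood of $y$.
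\end{enumerate}
\end{lemma}

\begin{proof}
Assume that the open set $U$ meets $f^{-1}(y)$ and that some net in $Y\setminus f[U]$ converges to $y$. A cluster point of the corresponding net of fibers is an element of $\LLL_y(f)$ that misses $U$. Conversely, assume that $L\in\LLL_y(f)$ and $x\in f^{-1}(y)\setminus L$. Choose an open $U\ni x$ whose closure misses $L$. If a net of fibers converges to $L$ then it eventually misses $U$, so $f[U]$ is not a neighborhood of $y$. This proves (1). For (2), use the neighborhood $Y\setminus p[\LLL(f)\setminus\UUU]$.
\end{proof}

Two maps are \emph{equivalent} if one is carried to the other by a homeomorphism between the domains and a homeomorphism between the ranges. Given a map $g$ and a non-empty closed subset $W$ of its range, let $g_W:g^{-1}[W]\longrightarrow W$ be the restriction of $g$.

\begin{definition}
A map $g$ \emph{splits at} $s$ \emph{as} $g_1\times\cdots\times g_n$ if $g_W$ is equivalent to $g_1\times\cdots\times g_n$ for some closed neighborhood $W$ of $s$.
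\end{definition}

In this situation we will identify $g_W$ with the product and write $s=(s_1,\ldots,s_n)$. Notice that the same splitting works at every point of $\inte W$.

\begin{lemma}\label{rectangles}
Assume that $g$ splits at $s$ as $g_1\times\cdots\times g_n$. Then
$$
\LLL_s(g)=\{L_1\times\cdots\times L_n:L_i\in\LLL_{s_i}(g_i)\textrm{ for each }i\}.
$$
\end{lemma}

\begin{proof}
We have $\LLL_s(g)=\LLL_s(g_W)$ because $W$ is a neighborhood of $s$. The continuous function $(L_1,\ldots,L_n)\mapsto L_1\times\cdots\times L_n$ sends a dense subset of $\prod_i\LLL(g_i)$ onto the set of fibers of $g_W$. By compactness, it sends $\prod_i\LLL(g_i)$ onto $\LLL(g_W)$.
\end{proof}

For the rest of this section, fix a map $f:X\longrightarrow Y$. Write $F_y=f^{-1}(y)$ for $y\in Y$ and $\Phi(C)=\{K\in\exp X:f[K]=C\}$ for $C\in\exp Y$. Given $\SSS\in\exp\exp X$, define
$$
T(\SSS)=\left\{K\in\exp X:K\subseteq\bigcup\SSS\textrm{ and }K\cap L\neq\varnothing\textrm{ for every }L\in\SSS\right\}.
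$$
Notice that $\bigcup\SSS\in T(\SSS)$ and that $T(\{L\})=\exp L$.

\begin{proposition}\label{limitfibers}
The function $T:\exp\exp X\longrightarrow\exp\exp X$ is continuous. Furthermore, for every $C\in\exp Y$,
$$
\LLL_C(\exp f)=\{T(\SSS):\SSS\in\exp\LLL(f)\textrm{ and }p[\SSS]=C\}.
$$
\end{proposition}

\begin{proof}
The set $\{(\SSS,K):K\in T(\SSS)\}$ is closed, so $T$ has closed values and is upper semicontinuous. To check lower semicontinuity, assume that $K\in T(\SSS)\cap\langle U_1,\ldots,U_n\rangle$. Choose an open $V$ such that $K\subseteq V\subseteq\cl V\subseteq\bigcup_iU_i$. Consider those $\RRR\in\exp\exp X$ such that every element of $\RRR$ meets $V$ and $\bigcup\RRR$ meets each $V\cap U_i$. They form a neighborhood of $\SSS$, and each of them satisfies $(\cl V)\cap\bigcup\RRR\in T(\RRR)\cap\langle U_1,\ldots,U_n\rangle$.

Next, observe that $\Phi(C)=T(\cl\{F_c:c\in C\})$ for every $C\in\exp Y$. The sets $\cl\{F_c:c\in C\}$ are dense in $\exp\LLL(f)$, since all non-empty finite sets of fibers are among them. Hence $T[\exp\LLL(f)]=\LLL(\exp f)$ by compactness. Finally, the limit fiber $T(\SSS)$ lies over $f[\bigcup\SSS]=p[\SSS]$.
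\end{proof}

Assume now that $C$ is finite. Then $K\mapsto(K\cap F_c)_{c\in C}$ identifies $\Phi(C)$ with $\prod_{c\in C}\exp F_c$. Given $c\in C$ and $\SSS\in\exp\LLL_c(f)$, let
$$
T_c(\SSS)=\{K\in\Phi(C):K\cap F_c\in T(\SSS)\}.
$$
By Proposition \ref{limitfibers}, the limit fibers of $\exp f$ over $C$ are exactly the sets
\begin{equation}\tag{$\ast$}
\prod_{c\in C}T(\SSS_c)=\bigcap_{c\in C}T_c(\SSS_c),\quad\textrm{where }\SSS_c\in\exp\LLL_c(f)\textrm{ for each }c\in C.
\end{equation}
In particular, each $T_c(\SSS)$ is a limit fiber.

\begin{corollary}\label{expopen}
If $f$ is open over every point of $C\in\exp Y$ then $\exp f$ is open over $C$. The converse holds if $C$ is finite. If $f$ is nowhere open then so is $\exp f$.
\end{corollary}

\begin{proof}
Under the first assumption, there is only one $\SSS\in\exp\LLL(f)$ with $p[\SSS]=C$. For the converse, notice that $T_c(\{L\})\neq\Phi(C)$ whenever $L\neq F_c$. The last statement follows, because every non-empty open subset of $\exp Y$ contains a finite subset of any given dense subset of $Y$.
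\end{proof}

If $\exp f$ splits at the finite set $C=(s_1,s_2)$ as $g_1\times g_2$, then $\Phi(C)=\Phi_1\times\Phi_2$, where $\Phi_i=g_i^{-1}(s_i)$. So we have two descriptions of the limit fibers over $C$, given by Lemma \ref{rectangles} and by $(\ast)$. In order to compare them, call the non-empty sets of the form $A\times\Phi_2$ \emph{$1$-cylinders}, and those of the form $\Phi_1\times B$ \emph{$2$-cylinders}. Notice that if $i\neq j$ then the only $j$-cylinder that contains an $i$-cylinder is $\Phi(C)$.

\begin{lemma}\label{oneside}
Assume that $C$ is finite and that $\exp f$ splits at $C$ as $g_1\times g_2$. For every $c\in C$ there exists $i\in\{1,2\}$ such that $T_c(\SSS)$ is an $i$-cylinder for all $\SSS\in\exp\LLL_c(f)$.
\end{lemma}

\begin{proof}
By Lemma \ref{rectangles}, each $T_c(\SSS)$ is a rectangle $A\times B$, and both $A\times\Phi_2$ and $\Phi_1\times B$ are limit fibers. By $(\ast)$, every limit fiber that contains $T_c(\SSS)$ has the form $T_c(\SSS')$. So we can write
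\begin{equation}\tag{$\ast\ast$}
T_c(\SSS)=T_c(\SSS_1)\cap T_c(\SSS_2),\quad\textrm{where each }T_c(\SSS_i)\textrm{ is an }i\textrm{-cylinder}.
\end{equation}

Given $L\in\LLL_c(f)$, let
$$
H(L)=T_c(\{L,F_c\})=\{K\in\Phi(C):K\cap L\neq\varnothing\}.
$$
We claim that $H(L)$ is a cylinder. Apply $(\ast\ast)$ to $\SSS=\{L,F_c\}$. Since $F_c\in T(\SSS_i)$, we have $\bigcup\SSS_i=F_c$. Since $\{x\}\in T(\SSS_i)$ for every $x\in L$, every element of $\SSS_i$ contains $L$. Suppose that $L\notin\SSS_1\cup\SSS_2$. Then every element of $\SSS_1\cup\SSS_2$ meets some open subset of $F_c$ whose closure misses $L$. By the compactness of $\SSS_1\cup\SSS_2$, finitely many such open sets suffice. The closure of their union belongs to $T(\SSS_1)\cap T(\SSS_2)$ and misses $L$, which is a contradiction. So $L\in\SSS_i$ for some $i$. Then $T_c(\SSS_i)\subseteq H(L)$, hence equality holds and the claim is proved.

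If $L\neq F_c$ then $H(L)\neq\Phi(C)$, so $H(L)$ is an $i$-cylinder for exactly one $i$. Call this $i$ the \emph{side} of $L$. Since $T_c(\SSS)\subseteq H(L)$ whenever $L\in\SSS$, we see that
\begin{equation}\tag{$\dagger$}
\textrm{if }T_c(\SSS)\textrm{ is an }i\textrm{-cylinder then every }L\in\SSS\setminus\{F_c\}\textrm{ has side }i.
\end{equation}

Next, we show that $T_c(\{L\})$ is an $i$-cylinder whenever $L$ has side $i$. Apply $(\ast\ast)$ to $\SSS=\{L\}$, and let $j\neq i$. As above, every $L'\in\SSS_j$ contains $L$. So $H(L)\subseteq H(L')$, which means that $L'$ cannot have side $j$. Therefore $\SSS_j=\{F_c\}$ by $(\dagger)$, and $T_c(\{L\})=T_c(\SSS_i)$.

Now suppose that $L_1$ has side $1$ and $L_2$ has side $2$. By the previous paragraph and Lemma \ref{rectangles}, the set $T_c(\{L_1\})\cap T_c(\{L_2\})$ is a limit fiber. By $(\ast)$, it follows that $\exp L_1\cap\exp L_2=T(\SSS)$ for some $\SSS\in\exp\LLL_c(f)$. Pick $L\in\SSS$. Then $L\subseteq\bigcup\SSS\subseteq L_1\cap L_2$, so the cylinder $H(L)$ is contained in both $H(L_1)$ and $H(L_2)$. This is impossible.

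So there exists $i$ such that all elements of $\LLL_c(f)\setminus\{F_c\}$ have side $i$. Given any $\SSS$, it follows from $(\dagger)$ that $\SSS_j=\{F_c\}$ in $(\ast\ast)$, where $j\neq i$. Hence $T_c(\SSS)$ is an $i$-cylinder.
\end{proof}

The next lemma upgrades information about a single fiber to information about an open set of fibers.

\begin{lemma}\label{spread}
Assume that $C$ is finite, that $f$ is open over no point of $C$, and that $\exp f$ splits at $C=(s_1,s_2)$ as $g_1\times g_2$. If $g_2$ is open over $s_2$ then it is open over every point of some neighborhood of $s_2$.
\end{lemma}

\begin{proof}
Let $W$ witness the splitting, let $Z_i$ be the domain of $g_i$, and let $\Phi_i=g_i^{-1}(s_i)$. For each $c\in C$, choose $L_c\in\LLL_c(f)$ and $x_c\in F_c\setminus L_c$. Let $U$ be an open subset of $X$ that contains every $x_c$ and whose closure misses every $L_c$.

Since $\{x_c:c\in C\}\in\Phi(C)\cap\langle U\rangle$, there are open sets $O_i\subseteq Z_i$ such that $O_i\cap\Phi_i\neq\varnothing$ and $O_1\times O_2\subseteq\langle U\rangle$. Since $g_2$ is open over $s_2$, we have $T(\{L_c:c\in C\})=A\times\Phi_2$ for some $A\in\LLL_{s_1}(g_1)$. By compactness, there is an open $G\supseteq\Phi_2$ such that $A\times G\subseteq\langle X\setminus\cl U\rangle$. Use Lemma \ref{openover} to get an open neighborhood $V$ of $s_2$ such that $\{s_1\}\times V\subseteq\inte W$ and every limit fiber of $g_2$ over a point of $V$ meets $O_2$ and is contained in $G$.

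Fix $t\in V$ and $B\in\LLL_t(g_2)$. We have to show that $B=g_2^{-1}(t)$. Let $D=(s_1,t)$, which is a possibly infinite closed subset of $Y$. By Lemma \ref{rectangles} and Proposition \ref{limitfibers}, there are $\RRR,\SSS\in\exp\LLL(f)$ such that $p[\RRR]=p[\SSS]=D$ and
$$
A\times B=T(\RRR),\qquad\Phi_1\times B=T(\SSS).
$$
Since $\bigcup\RRR\in A\times G$, for every $d\in D$ we can fix $R_d\in\LLL_d(f)$ that misses $U$.

Let $E$ range over the non-empty finite subsets of $D$, directed by inclusion, and let $\SSS_E=\SSS\cap p^{-1}[E]$. Then $E\to D$. By the continuity of $T$,
$$
T(\SSS_E)\to\Phi_1\times B\quad\textrm{and}\quad\Phi(E)\to\Phi(D)=\Phi_1\times g_2^{-1}(t).
$$
So, for all sufficiently large $E$, we have $E\in\inte W$, the second coordinate of $E$ belongs to $V$, and $\Phi(E)$ meets $O_1\times O_2$.

Consider the splitting at such a set $E$. By the choice of $V$, every limit fiber over $E$ that is a $2$-cylinder meets $O_1\times O_2$, hence it meets $\langle U\rangle$. On the other hand, for each $d\in E$, the limit fiber $T_d(\{R_d\})$ over $E$ misses $\langle U\rangle$. So the index given by Lemma \ref{oneside} is $1$ for every $d\in E$. By $(\ast)$, all limit fibers over $E$ are $1$-cylinders. In particular, $T(\SSS_E)$ and $\Phi(E)$ have the same projection on $Z_2$. Passing to the limit yields $B=g_2^{-1}(t)$.
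\end{proof}

\begin{theorem}\label{splitting}
Assume that $C\in\exp Y$ has at most $n$ elements and that $\exp f$ splits at $C=(s_0,\ldots,s_n)$ as $g_0\times\cdots\times g_n$. Then $g_j$ is open over $s_j$ for some $j$. If, in addition, $f$ is open over no point of $C$, then $g_j$ is open over every point of some neighborhood of $s_j$.
\end{theorem}

\begin{proof}
Say that $c\in C$ \emph{uses} $j$ if some $T_c(\SSS)\neq\Phi(C)$ depends only on the $j$-th coordinate. Apply Lemma \ref{oneside} to the splitting $(\prod_{k\neq j}g_k)\times g_j$. It shows that if $c$ uses $j$ then every $T_c(\SSS)$ depends only on the $j$-th coordinate, while if $c$ does not use $j$ then no $T_c(\SSS)$ depends on that coordinate.

In particular, each $c$ uses at most one index, so some $j$ is not used at all. By $(\ast)$, no limit fiber over $C$ depends on the $j$-th coordinate. Hence $g_j$ is open over $s_j$ by Lemma \ref{rectangles}. The second statement follows from Lemma \ref{spread}.
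\end{proof}

\section{Spaces with a homogeneous hyperspace}

We will apply Theorem \ref{splitting} to the quotient maps given by elementary submodels (see \cite{bandlow}). By a \emph{model} we mean an elementary submodel of $H(\theta)$, where $\theta$ is a fixed, sufficiently large regular cardinal. When we say that a space belongs to a model, its topology is included.

Given a model $M$ and a space $X\in M$, let $\pi^X_M:X\longrightarrow X/M$ be the diagonal of the family $C(X)\cap M$, viewed as a map onto its image. Its fibers are the \emph{$M$-classes} of $X$, and points in the same class are \emph{$M$-equivalent}. The following facts are well-known (see Appendix A for a proof).

\begin{lemma}\label{models}
Let $M$ be a model and let $X,X'\in M$ be spaces.
\begin{enumerate}
\item If $K,L\in\exp X$ have disjoint images in $X/M$ then some $\varphi\in C(X)\cap M$ is positive on $K$ and negative on $L$. Hence the sets $\{\varphi>0\}$, where $\varphi\in C(X)\cap M$, are the preimages of the elements of a base for $X/M$.
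\item If $\FFF\in M$ is a subset of $C(X)$ that separates points, then two points are $M$-equivalent if and only if no element of $\FFF\cap M$ separates them.
\item If $K\in M\cap\exp X$ then $M$-equivalence on $K$ is the restriction of $M$-equivalence on $X$.
\item The maps $\pi_M^{X\times X'}$ and $\pi^X_M\times\pi_M^{X'}$ have the same fibers, and so do $\pi_M^{\exp X}$ and $\exp\pi^X_M$. Hence the maps in each pair can be identified.
\item Every homeomorphism $h:X\longrightarrow X'$ in $M$ induces an equivalence between $\pi^X_M$ and $\pi^{X'}_M$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{moving}
Assume that $Z\in M$ has dense orbits. Given $s\in Z/M$ and a non-empty open $O\subseteq Z/M$, some equivalence of $\pi^Z_M$ with itself moves $s$ into $O$.
\end{lemma}

\begin{proof}
Choose a non-empty open $U\subseteq Z$ such that $U\in M$ and $\pi^Z_M[U]\subseteq O$. The sets $h^{-1}[U]$, where $h$ is a homeomorphism of $Z$, cover $Z$. Finitely many homeomorphisms suffice, and by elementarity they can be found in $M$. Now apply Lemma \ref{models}(5).
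\end{proof}

\begin{theorem}\label{open}
Assume that $\exp X$ has dense orbits. Then $\pi^X_M$ is an open map for every model $M$ such that $X\in M$.
\end{theorem}

\begin{proof}
Let $f=\pi^X_M$ and $Y=X/M$. By Lemma \ref{models}(4), Lemma \ref{moving} applies to $\exp f$.

Suppose that $f$ is nowhere open. Then $Y$ has more than one point, so we can choose non-empty open sets $O_0,O_1\subseteq Y$ with disjoint closures $P_0,P_1$. Each $f_{P_i}$ is nowhere open, because $O_i$ is dense in $P_i$. So each $g_i=\exp f_{P_i}$ is nowhere open by Corollary \ref{expopen}. The function $(K_0,K_1)\mapsto K_0\cup K_1$ shows that $\exp f$ splits as $g_0\times g_1$ at every point of $\langle O_0,O_1\rangle$. By Lemma \ref{moving}, it does so at every point of $\exp Y$. In particular, it does so at $\{y\}$, where $y$ is a point over which $f$ is not open. This contradicts Theorem \ref{splitting}.

Therefore $f$ is open over every point of some non-empty open $O\subseteq Y$. By Corollary \ref{expopen}, the map $\exp f$ is open over every point of $\langle O\rangle$. By Lemma \ref{moving}, it is open over every point of $\exp Y$. Applying Corollary \ref{expopen} to the singletons shows that $f$ is open.
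\end{proof}

\begin{lemma}\label{nontrivial}
Assume that $\exp X$ has dense orbits. Let $M$ be a model such that $X\in M$ and $|M|<w(X)$. Then there exists a finite $\FFF\subseteq C(X)$ such that on each $M$-class of $X$ some element of $\FFF$ is non-constant.
\end{lemma}

\begin{proof}
Let $f=\pi^X_M$. Since $w(X/M)\leq|M|$, the map $f$ is not injective. Since $\exp f$ is open by Theorem \ref{open} and Corollary \ref{expopen}, the set $\{C:|\Phi(C)|>1\}$ is a non-empty open subset of $\exp(X/M)$. By Lemma \ref{moving}, it is the whole space. But $\Phi(\{y\})=\exp F_y$, so no fiber $F_y$ is a singleton.

For each $\varphi\in C(X)$, the set of all $y$ such that $\varphi$ is non-constant on $F_y$ is open, because $f$ is open. We have just seen that these sets cover $X/M$, so it only remains to take a finite subcover.
\end{proof}

\begin{corollary}\label{character}
Assume that $X$ is infinite and that $\exp X$ has dense orbits. Then every point of $X$ has character $w(X)$.
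\end{corollary}

\begin{proof}
If $X$ had an isolated point then so would $\exp X$. Since the orbits are dense, $\exp X$ would be discrete, hence finite. Now suppose that $x$ has character $\lambda$, where $\omega\leq\lambda<w(X)$. Then there is a model $M\ni X$ of size $\lambda$ such that $\{x\}$ is an $M$-class, which contradicts Lemma \ref{nontrivial}.
\end{proof}

Since $\DA$ is first-countable and non-metrizable, the following already answers Arhangel'ski{\u\i}'s question.

\begin{corollary}\label{metrizable}
Assume that $X$ is non-metrizable and has a point of countable character. Then some orbit of $\exp X$ is not dense. In particular, $\exp\DA$ is neither homogeneous nor h-homogeneous.
\end{corollary}

For Cantor cubes, the next result is the theorem of Shchepin mentioned above. To prove it in general, we will apply Theorem \ref{splitting} once more, this time inside a single fiber.

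\begin{theorem}\label{weight}
If $\exp X$ is homogeneous then $w(X)\leq\omega_1$.
\end{theorem}

\begin{proof}
Suppose that $w(X)>\omega_1$. Let $M$ be the union of an increasing chain $\langle M_\alpha:\alpha<\omega_1\rangle$ of countable models such that $X\in M_0$ and $M_\alpha\in M_{\alpha+1}$ for each $\alpha$. Let $f=\pi^X_M$ and $Y=X/M$, and use the notation $F_y$ and $\Phi(C)$ for this map. By Theorem \ref{open}, the map $f$ is open.

Fix $\psi\in C(X)\cap M$ that takes a value below $0$ and a value above $1$. Let $O_0,O_1$ be the open subsets of $Y$ whose preimages are $\{\psi<0\}$ and $\{\psi>1\}$. Their closures $P_0,P_1$ are disjoint. Let $K_i=f^{-1}[P_i]$. Since $f$ is open, $K_i$ is the closure of $f^{-1}[O_i]$, hence $K_i\in M$.

Fix $a\in X\cap M$ and let $F$ be its $M$-class. By elementarity, some homeomorphism of $\exp X$ that belongs to $M$ sends $\{a\}$ to $K_0\cup K_1$. It sends the $M$-class of the former point onto the $M$-class of the latter. These classes are $\exp F$ and $\Phi(P_0\cup P_1)$. So we obtain a homeomorphism
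$$
e:\exp F\longrightarrow\Phi(P_0)\times\Phi(P_1)\quad\textrm{such that}\quad e(\{a\})=(K_0,K_1).
$$

Let $N$ be a countable model that has $X,M,\psi,a$ and $e$ as elements. Let $g_i=\pi_N^{\Phi(P_i)}$. By Lemma \ref{models}, the homeomorphism $e$ induces an equivalence between $\exp\pi^F_N$ and $g_0\times g_1$. Applying Theorem \ref{splitting} to $\pi^F_N$ at the singleton $\{\pi^F_N(a)\}$, we get $i$ such that $g_i$ is open over $g_i(K_i)$. We will show that this is false, using the following three facts.

\smallskip

(a) \emph{The $N$-classes of $Y$ are the fibers of an open map $r$. Each of them is nowhere dense and has more than one point.}

Since $M\in N$, the set $M'=M\cap N$ is a countable model. View $C(X)\cap M$ as a family of functions on $Y$. It separates points and belongs to $N$. So, by Lemma \ref{models}(2), the $N$-classes of $Y$ are the fibers of the map $r:Y\longrightarrow X/M'$ such that $r\circ f=\pi^X_{M'}$. This map is open because $\pi^X_{M'}$ is open.

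Choose $\alpha$ such that $M'\subseteq M_\alpha$. By elementarity, the finite set given by Lemma \ref{nontrivial} for $M_\alpha$ can be found in $M$. So every $M'$-class of $X$ contains at least two $M$-classes, which means that no fiber of $r$ is a singleton. If some fiber of $r$ had non-empty interior then $X/M'$ would have an isolated point. So some $M'$-class of $X$ would have the form $\{\varphi>0\}$, where $\varphi\in M'$. This set belongs to $M'$ and has more than one point, so some element of $C(X)\cap M'$ would be non-constant on it, which is absurd.

\smallskip

(b) \emph{If $x\in X$ and $y\in Y$ is $N$-equivalent to $f(x)$, then $x$ is $N$-equivalent to some point of $F_y$.}

Otherwise, by Lemma \ref{models}(1), some $\varphi\in C(X)\cap N$ is positive at $x$ and negative on $F_y$. Choose a rational $q$ such that $0<q<\varphi(x)$. Then $f[\{\varphi\geq q\}]$ and $Y\setminus f[\{\varphi>0\}]$ are disjoint closed sets that belong to $N$, so they are separated by a function in $C(Y)\cap N$. This is impossible, because the first contains $f(x)$ and the second contains $y$.

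\smallskip

(c) \emph{For every $y\in Y$, some $\varphi\in C(X)\cap N$ takes a value below $0$ and a value above $1$ on $F_y$.}

By elementarity, the finite set given by Lemma \ref{nontrivial} for $M$ can be found in $N$. Compose one of its elements with a suitable rational affine function.

\smallskip

Now fix $y\in O_i$ and let $\varphi$ be given by (c). Let $Q$ be the $N$-class of $y$. Notice that $Q\subseteq O_i$ because $\psi\in N$. By (a), we can find disjoint open sets $G,G'\subseteq O_i$ such that
$$
y\in G\subseteq f[\{\varphi<0\}]\quad\textrm{and}\quad r[G]\subseteq r[G'].
$$
Let $A=K_i\setminus(f^{-1}[G]\cap\{\varphi>0\})$, and observe that $A\in\Phi(P_i)$. By (b), every point of $f^{-1}[G]$ is $N$-equivalent to a point of $f^{-1}[G']\subseteq A$. So $\pi^X_N[A]=\pi^X_N[K_i]$, hence $g_i(A)=g_i(K_i)$ by Lemma \ref{models}. Furthermore, $A$ belongs to the open set
$$
\UUU=\{B\in\Phi(P_i):B\cap F_y\cap\{\varphi\geq 1\}=\varnothing\}.
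$$
By Lemma \ref{openover}, it follows that $g_i[\UUU]$ is a neighborhood of $g_i(K_i)$.

By (b), the open set $f[\{\varphi>1\}]$ contains $Q$. Let $V$ range over the open unions of $N$-classes of $Y$ such that $Q\subseteq V\subseteq f[\{\varphi>1\}]$, directed by reverse inclusion. Since $r$ is a closed map, such sets exist and their intersection is $Q$. Define
$$
A_V=K_i\setminus(f^{-1}[V]\cap\{\varphi<1\}).
$$
This is an increasing net in $\Phi(P_i)$. Its union contains $f^{-1}[O_i\setminus Q]$, which is dense in $K_i$ because $Q$ is nowhere dense and $f$ is open. Therefore $A_V\to K_i$. So there exist $V$ and $B\in\UUU$ such that $g_i(B)=g_i(A_V)$, that is, $\pi^X_N[B]=\pi^X_N[A_V]$.

The set $f^{-1}[V]\cap\{\varphi<1\}$ is a union of $N$-classes of $X$ that misses $A_V$, so it misses $B$ as well. Since $y\in V$ and $B\in\UUU$, we get $B\cap F_y=\varnothing$. This contradicts $f[B]=P_i$.
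\end{proof}

By a theorem of Haydon (see \cite{haydon}), the \emph{Dugundji spaces} are the absolute extensors for zero-dimensional compact spaces. We only need the following consequence of the spectral characterization given in the same paper: the limit of a continuous inverse $\omega_1$-sequence of metrizable spaces with open bonding maps is a Dugundji space.

\begin{theorem}\label{main}
Assume that $X$ is infinite and that $\exp X$ is homogeneous. Then $X$ is a Dugundji space of weight at most $\omega_1$ in which every point has character $w(X)$.
\end{theorem}

\begin{proof}
By Theorem \ref{weight}, there is a continuous increasing chain $\langle M_\alpha:\alpha<\omega_1\rangle$ of countable models such that $X\in M_0$ and $C(X)\cap\bigcup_\alpha M_\alpha$ separates the points of $X$. Then $X$ is the limit of the continuous inverse sequence formed by the metrizable spaces $X/M_\alpha$. The limit projections are open by Theorem \ref{open}, hence so are the bonding maps. The statement about characters is Corollary \ref{character}.
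\end{proof}

In the zero-dimensional case these conditions are also sufficient, thanks to Sirota's theorem and the following result (see \cite{shchepin}).

\begin{theorem}[Shchepin]\label{cubes}
Let $\kappa$ be an infinite cardinal. If $X$ is a zero-dimensional Dugundji space of weight $\kappa$ in which every point has character $\kappa$ then $X\cong 2^\kappa$.
\end{theorem}

\begin{theorem}\label{classification}
Assume that $X$ is zero-dimensional. Then $\exp X$ is homogeneous if and only if $X$ is finite, $X\cong 2^\omega$ or $X\cong 2^{\omega_1}$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{main} and Theorem \ref{cubes}. Conversely, in the three cases, $\exp X$ is respectively finite, homeomorphic to $2^\omega$, and homeomorphic to $2^{\omega_1}$ (see \cite{sirota}).
\end{proof}

\begin{remark}
Homogeneity, as opposed to the density of the orbits, was needed only in Theorem \ref{weight}. So, if $X$ is an infinite zero-dimensional space of weight at most $\omega_1$, then $\exp X$ is h-homogeneous if and only if it is homogeneous. We do not know whether the bound on the weight can be removed.
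\end{remark}

\begin{question}
Assume that $X$ is connected and non-metrizable, and that $\exp X$ is homogeneous. Must $\exp X$ be homeomorphic to $[0,1]^{\omega_1}$?
\end{question}

\section{Orbits in the hyperspace of the double arrow}

For first-countable spaces, Corollary \ref{metrizable} can be made much more precise. Call a space \emph{nowhere metrizable} if none of its non-empty open subsets is metrizable.

\begin{lemma}\label{nowhereopen}
Assume that $X$ is first-countable and nowhere metrizable. Then $\pi^X_M$ is nowhere open for every countable model $M$ such that $X\in M$.
\end{lemma}

\begin{proof}
Let $f=\pi^X_M$. If $x\in X\cap M$ then some function in $C(X)\cap M$ vanishes exactly at $x$, so $\{x\}$ is a fiber of $f$. Furthermore, $f[X\cap M]$ is dense in $X/M$ by elementarity and Lemma \ref{models}(1).

Suppose that $f$ is open over every point of a non-empty open set $O$. If the fiber over some $y\in O$ had more than one point then, by Lemma \ref{openover}, so would all the fibers over a neighborhood of $y$. This is ruled out by the previous paragraph. So the closed map $f$ restricts to a homeomorphism between $f^{-1}[O]$ and the metrizable set $O$, which is a contradiction.
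\end{proof}

\begin{theorem}\label{sizes}
Assume that $X$ and $X'$ are zero-dimensional, first-countable and nowhere metrizable. If $h:\exp X\longrightarrow\exp X'$ is a homeomorphism then $|h(K)|=|K|$ for every finite $K\in\exp X$. In particular, $\exp X\cong\exp X'$ implies $X\cong X'$.
\end{theorem}

\begin{proof}
By symmetry, it will be enough to show that $|h(K)|\leq|K|$. Suppose that $|K|=n<|h(K)|$. Partition $X'$ into clopen sets $V_0,\ldots,V_n$, each of which meets $h(K)$. Let $M$ be a countable model that has $X,X',h$ and each $V_j$ as elements. Let $f=\pi^X_M$ and $f'=\pi^{X'}_M$.

The sets $P_j=f'[V_j]$ form a clopen partition of $X'/M$. By Lemma \ref{nowhereopen} and Corollary \ref{expopen}, each $g_j=\exp f'_{P_j}$ is nowhere open. Clearly, $\exp f'$ splits at $f'[h(K)]$ as $g_0\times\cdots\times g_n$. By Lemma \ref{models}, the map $\exp f$ splits in the same way at every point of some neighborhood of $f[K]$. Since $f$ is nowhere open, this neighborhood contains a set of at most $n$ points over none of which $f$ is open. This contradicts Theorem \ref{splitting}.

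For the last statement, restrict $h$ to the singletons.
\end{proof}

Recall that $\DA=((0,1]\times\{0\})\cup([0,1)\times\{1\})$, with the topology given by the lexicographic order. It is zero-dimensional, perfectly normal, hereditarily separable and non-metrizable (see Exercise 3.10.C in \cite{engelking}), and it is well-known to be homogeneous. Every non-empty clopen subset of $\DA$ is order-isomorphic to $\DA$. So $\DA$ is h-homogeneous and nowhere metrizable.

From now on, let $E=\exp\DA$. This space is first-countable. Indeed, the neighborhood filter of $K$ is generated by the sets $\langle U\rangle$ and $\langle\DA,V\rangle$, where $U$ ranges over a countable base of neighborhoods of the set $K$ and $V$ ranges over countable local bases at the points of a countable dense subset of $K$.

By an \emph{$n$-rectangle} we mean a set $\langle U_1,\ldots,U_n\rangle$, where the $U_i$ are pairwise disjoint non-empty clopen subsets of $\DA$. Such a set is homeomorphic to $\prod_i\exp U_i\cong E^n$, and the rectangles form a base for $E$. The next proof follows those of Lemma 7 and Proposition 8 in \cite{medini}.

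\begin{proposition}\label{clopen}
Let $\UUU$ be a non-empty clopen subset of $E$, and let $n$ be the least size of an element of $\UUU$. Then $\UUU\cong E^n$.
\end{proposition}

\begin{proof}
Write $\UUU$ as a finite union of rectangles, and consider the finite Boolean algebra of clopen subsets of $\DA$ generated by their sides. The rectangles whose sides are atoms of this algebra partition $E$, and each of them is either contained in $\UUU$ or disjoint from it. Hence $\UUU\cong E^{j_1}\oplus\cdots\oplus E^{j_k}$, where the least exponent is $n$. So it will be enough to show that $E^n\cong E^n\oplus E^j$ for every $j\geq n$.

Fix a strictly decreasing local base $\DA=U_0\supseteq U_1\supseteq\cdots$ at some point of $\DA$, consisting of clopen sets. For each $k$,
$$
\langle U_k\rangle\setminus\langle U_{k+1}\rangle=\langle U_k\setminus U_{k+1}\rangle\cup\langle U_k\setminus U_{k+1},U_{k+1}\rangle\cong E\oplus E^2.
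$$
So $E$ is the one-point compactification of $\omega\times(E\oplus E^2)$, which gives $E\cong E\oplus E\cong E\oplus E^2$. Multiplying by powers of $E$, we get $E^j\cong E^j\oplus E^j\cong E^j\oplus E^{j+1}$ for every $j\geq 1$. The desired conclusion follows by induction on $j\geq n$.
\end{proof}

\begin{theorem}
Two elements of $\exp\DA$ belong to the same orbit if and only if they are both infinite or they have the same finite size.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{sizes}. Assume that $|K|=|L|=n<\omega$. Partition $\DA$ into $n$ clopen sets that contain one point of $K$ each, and do the same for $L$. Since $\DA$ is homogeneous and h-homogeneous, we can piece together a homeomorphism $h$ of $\DA$ such that $h[K]=L$. Then $\exp h$ sends $K$ to $L$.

Now assume that $K$ and $L$ are infinite. If $K$ belongs to an $n$-rectangle, then splitting a side that contains two points of $K$ yields a smaller $(n+1)$-rectangle to which $K$ belongs. The same holds for $L$. So we can find natural numbers $1=n_0<n_1<\cdots$ and decreasing local bases $\{\UUU_k:k\in\omega\}$ at $K$ and $\{\VVV_k:k\in\omega\}$ at $L$ such that $\UUU_0=\VVV_0=E$ and both $\UUU_k$ and $\VVV_k$ are $n_k$-rectangles. By Proposition \ref{clopen},
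$$
\UUU_k\setminus\UUU_{k+1}\cong E^{n_k}\cong\VVV_k\setminus\VVV_{k+1}
$$
for every $k$. The union of these homeomorphisms extends to a homeomorphism of $E$ that sends $K$ to $L$.
\end{proof}

\appendix

\section{Quotients by elementary submodels}

\begin{proof}[Proof of Lemma \ref{models}]
The set $C(X)\cap M$ is an algebra over the rationals that contains the rational constants. Viewed as a family of functions on $X/M$, it separates points. So it is uniformly dense in $C(X/M)$ by the Stone--Weierstrass theorem, and (1) follows from Urysohn's lemma.

To prove (2), fix $\varphi\in C(X)\cap M$ and a rational $\varepsilon>0$. By the Stone--Weierstrass theorem, $\varphi$ is within $\varepsilon$ of a rational polynomial in finitely many elements of $\FFF$. By elementarity, these elements can be chosen in $M$. Hence points that are not separated by $\FFF\cap M$ are not separated by $\varphi$. The other implication is trivial.

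For (3), apply (2) to the family of restrictions to $K$ of the elements of $C(X)$. By elementarity, each such restriction that belongs to $M$ comes from an element of $C(X)\cap M$. The first half of (4) is proved in the same way, using the functions on $X\times X'$ that depend on one coordinate.

For the second half of (4), let $\widehat{\varphi}(K)=\max\varphi[K]$ for $\varphi\in C(X)$ and $K\in\exp X$. These functions are continuous and separate the points of $\exp X$. Furthermore, $\widehat{\varphi}\in M$ if and only if $\varphi\in M$. So, by (2), the sets $K$ and $L$ are $M$-equivalent exactly when $\widehat{\varphi}(K)=\widehat{\varphi}(L)$ for all $\varphi\in C(X)\cap M$. By (1), this happens exactly when $\pi^X_M[K]=\pi^X_M[L]$.

Finally, (5) holds because composition with $h$ is a bijection between $C(X')\cap M$ and $C(X)\cap M$.
\end{proof}

\end{document}
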